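\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=455pt]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\hcp}{\textsc{Helly Cliques}}
\newcommand{\total}{\textsc{Total Ordering}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\priv}{\mathsf{Priv}}
\newcommand{\eps}{\varepsilon}

\title{Helly cliques in circular-arc graphs without PQM-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \hcp\ problem asks whether an $n$-vertex circular-arc graph has a model in which the arcs of each of $k$ given cliques share a point. Derbisz and Krawczyk solved it in time $2^{O(k\log k)}n^{O(1)}$, excluded time $2^{o(k)}n^{O(1)}$ under the Exponential Time Hypothesis (ETH), and gave a kernel with $O(k^6)$ vertices. Their proofs rely on PQM-trees, which describe all normalized models of the graph.

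We give short proofs that need no such description and yield better bounds. We show that:
\begin{itemize}
\item \hcp\ can be solved in time $2^{O(k)}n^{O(1)}$,
\item the linear exponent is optimal under ETH,
\item \hcp\ has a kernel with $O(k^3)$ vertices and cliques.
\end{itemize}
After the circle is cut at a suitable point, each clique amounts to one binary choice, and a set of choices is feasible exactly when a certain digraph is acyclic.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{circular-arc model} of a graph $G$ represents its vertices by closed arcs of a circle, so that two arcs meet exactly when their vertices are adjacent. A clique is \emph{Helly} in a model if its arcs have a common point. Pairwise intersecting arcs need not have one, and a clique may be Helly in one model of $G$ but not in another. This leads to the following problem.

\medskip
\begin{tabular}{rl}
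\textbf{Problem:} & \hcp \\
\textbf{Input:} & An $n$-vertex circular-arc graph $G$ and cliques $C_1,\ldots,C_k$ of $G$. \\
\textbf{Question:} & Does $G$ have a model in which every $C_i$ is Helly?
\end{tabular}
\medskip

The problem arose in the recognition of $H$-graphs for unicyclic graphs $H$~\cite{ACD23}, and it is NP-complete~\cite{AZ22,DK24}. Derbisz and Krawczyk~\cite{DK24} proved that it is fixed-parameter tractable in $k$, with running time $2^{O(k\log k)}n^{O(1)}$. They also gave an ETH lower bound and a kernel with $O(k^6)$ vertices. Their algorithm starts from Krawczyk's PQM-trees~\cite{Kra19}, classifies how a clique can interact with each kind of node, and finishes with a 2-SAT formula and a geometric lemma on trapezoids. We know of no other proof.

\subsection{Our results}
We prove the main theorem of~\cite{DK24} directly, and with a single-exponential running time.

\begin{theorem}\label{thm:main}\
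\begin{enumerate}
\item \hcp\ has an algorithm running in time $2^{O(k)}n^{O(1)}$.
\item Unless ETH fails, it has no algorithm running in time $2^{o(k)}n^{O(1)}$.
\end{enumerate}
\end{theorem}

The same method gives a kernel.

\begin{theorem}\label{thm:kernel}
\hcp\ has a kernel with $O(k^3)$ vertices and $O(k^3)$ cliques. It occupies $O(k^6)$ bits even if the graph is stored as an adjacency matrix.
\end{theorem}

Unlike the kernel of~\cite{DK24}, ours may have more than $k$ cliques. We do not treat the two other topics of that paper, the Lin--Szwarcfiter theorem and the types of single cliques.

The algorithm has two cases. If the complement of the overlap graph is connected, we find a place where every normalized model can be cut, and the problem becomes one about intervals. Otherwise each component of that complement is a family of intervals, and it remains to arrange $k$ directions in the plane. We use two classical structural results, both also used in~\cite{DK24}: Hsu's normalization and Gallai's theorem on edge classes. No lemma of~\cite{DK24} or~\cite{Kra19} is used.

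\subsection{Related work}
Several of our tools are adaptations of known ones. Cutting the circle, flipping the arcs through the cut, and the forcing relation of Section~\ref{sec:layouts} come from McConnell~\cite{McC03}. Francis, Hell, and Stacho~\cite{FHS15} treat arcs and their complements on an equal footing, as we do. Lemma~\ref{lem:triangle} is a version of the Triangle Lemma for comparability graphs~\cite{Gol80}. Lemma~\ref{lem:extension} is an interval analogue of a theorem of Fekete, K\"ohler, and Teich~\cite{FKT06} on extending partial orientations, and we prove it by the lexicographic method of Hell and Huang~\cite{HH95}.

Slots, private cliques, and the idea of guessing the slot of a private clique are taken from~\cite{Kra19,DK24}. The lower bound is not new: it uses the clique gadget of~\cite{DK24} and a variant of the standard reduction to \total~\cite{Opa79,CS98}.

\subsection{The structure of the paper}
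\begin{itemize}
\item Section~\ref{sec:prelim} fixes the notation and states the results we cite.
\item Section~\ref{sec:layouts} solves the problem for intervals.
\item Sections~\ref{sec:fpt} and~\ref{sec:npc} prove the two parts of Theorem~\ref{thm:main}.
\item Section~\ref{sec:kernel} proves Theorem~\ref{thm:kernel}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Normalized models}
A universal vertex can be represented by the whole circle, and two \emph{twins} (vertices with the same closed neighbourhood) can both be represented by the union of their arcs. So we delete universal vertices and identify twins, both in $G$ and in the cliques. We may then assume that $G=(V,E)$ has neither, and that $|V|\ge2$.

Two arcs with distinct endpoints are in one of five \emph{relations}: they are disjoint, the first contains the second, the second contains the first, they cover the circle, or they \emph{overlap}, meaning that their endpoints alternate.

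\begin{theorem}[Hsu~\cite{Hsu95}; see also~\cite{McC03,CK24}]\label{thm:hsu}
Let $G$ be a circular-arc graph without twins and universal vertices. One can assign a relation to each pair of distinct vertices so that every model of $G$ can be turned, by extending arcs, into a model with distinct endpoints that realizes the assigned relations. One such \emph{normalized} model can be computed in polynomial time.
\end{theorem}

Extending arcs keeps cliques Helly. Hence, except in Section~\ref{sec:npc}, \emph{model} means normalized model. We remove from each $C_i$ every vertex whose arc contains another arc of $C_i$. This does not change the common points of $C_i$.

The endpoints of a vertex split the circle into two open arcs, the \emph{sides} of the vertex. One is the interior of its arc, and we regard $C_i$ as the set of these sides. A side $a$ runs clockwise from $\ell(a)$ to $r(a)$, and $\bar a$ denotes the \emph{opposite} side. The relation between two sides is the same in all models. Common points are always chosen to be different from all endpoints.

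For overlapping sides we write $a\to b$ if $\ell(b)\in a$. In a given model, exactly one of $a\to b$ and $b\to a$ holds.

\begin{observation}\label{obs:acyclic}
A set of pairwise intersecting sides has a common point in a model if and only if $\to$ is acyclic on it.
\end{observation}
\begin{proof}
If $a\to b$, then walking counterclockwise from a common point we meet $\ell(b)$ before $\ell(a)$. So a common point excludes cycles.

Conversely, if there is no cycle, choose a sink $a$ among the inclusion-minimal members. Every other minimal member $b$ either satisfies $b\to a$ or covers the circle with $a$, and in both cases $\ell(a)\in b$. A point just after $\ell(a)$ is then a common point.
\end{proof}

\subsection{The overlap graph}
The \emph{overlap graph} $G_{ov}$ joins two vertices of $V$ if their arcs overlap. Its \emph{edge classes} are the classes of the least equivalence relation that identifies edges $uv$ and $vw$ whenever $uw$ is not an edge. Two models \emph{agree} on an edge if they give the same direction $\to$ to its two arcs, that is, the same circular order to its four endpoints. A model and its mirror image agree on no edge.

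\begin{observation}\label{obs:class}
Two models agree either on all edges of an edge class or on none.
\end{observation}
\begin{proof}
Let $v$ overlap $u$ and $w$, where $u,w$ do not overlap. Choose sides $b\subset c$ of $u,w$ and a side $a$ of $v$. In any model $b$ and $c$ contain the same endpoint of $a$, so $b\to a$ if and only if $c\to a$.
\end{proof}

A \emph{module} of a graph is a vertex set such that each outside vertex is adjacent to all of it or to none of it.

\begin{theorem}[Gallai~\cite{Gal67}]\label{thm:gallai}
A graph with at least two vertices and a connected complement has a partition into at least two modules such that all edges joining different parts lie in one edge class.
\end{theorem}

The parts are the components if the graph is disconnected, and the maximal proper modules otherwise. They can be found in polynomial time.

\section{Layouts of intervals}\label{sec:layouts}

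Let $\III$ be a set of sides that all miss some point in some model. Cutting the circle at that point makes them intervals. A \emph{layout} of $\III$ is any placement of these intervals on a line, with distinct endpoints, that preserves their relations.

\subsection{Forced pairs}
An ordered pair $(a,b)$ of distinct intervals is \emph{free} if they are not nested. A layout \emph{realizes} a set $F$ of free pairs if $a$ starts before $b$ for all $(a,b)\in F$. We write $F^{-1}$ for the set of reversed pairs.

Free pairs $(a,c)$ and $(a',c)$ are \emph{linked} if $a$ and $a'$ intersect and $a,a',c$ are not pairwise overlapping. In that case $(c,a)$ and $(c,a')$ are linked as well. Let $\equiv$ be the equivalence relation generated by links, and let $\cl(F)$ be the union of the classes that meet $F$.

A layout that realizes $F$ also realizes $\cl(F)$. Indeed, suppose $(a,c)$ and $(c,a')$ are free and realized. Then $a,c,a'$ start in this order and end in this order, so if $a$ meets $a'$, the three are pairwise overlapping. Since a layout exists, it follows that no class contains a pair together with its reverse.

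\begin{lemma}\label{lem:triangle}
Let $a,b,c$ be pairwise free, with $(a,b)\not\equiv(c,b)$ and $(a,b)\not\equiv(a,c)$. If $(a',b')\equiv(a,b)$, then $(a',c)$ and $(b',c)$ are free, $(a',c)\equiv(a,c)$, and $(b',c)\equiv(b,c)$.
\end{lemma}
\begin{proof}
The conclusion implies that $a',b',c$ again satisfy the hypothesis. By induction and symmetry, it is therefore enough to treat a single link, from $(a,b)$ to $(a',b)$.

Let $z\in\{a,a'\}$. Since $(z,b)\not\equiv(c,b)$, we have $z\neq c$, and if $z$ meets $c$, then $z,b,c$ are pairwise overlapping. In particular $(a',c)$ is free. If $a,a',c$ were pairwise overlapping, then so would be $a,a',b$, contrary to the link. Hence $(a,c)$ and $(a',c)$ are linked.
\end{proof}

\begin{lemma}\label{lem:extension}
A set $F$ of free pairs is realized by some layout if and only if $\cl(F)$ is acyclic.
\end{lemma}
\begin{proof}
Necessity was shown above. For sufficiency, number the intervals so that all pairs of $\cl(F)$ are increasing, and give the $i$-th interval weight $2^i$. Every class has a unique pair of least total weight. Let $T$ be the union of the classes whose lightest pair is increasing. Then $F\subseteq T$, and $T$ contains exactly one direction of each free pair.

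Suppose $T$ contains a directed triangle $(a,b),(b,c),(c,a)$, and choose a lightest one. As $(c,b),(a,c)\notin T$, Lemma~\ref{lem:triangle} allows us to replace $(a,b)$ by any equivalent pair and keep a directed triangle. So $(a,b)$ is the lightest pair of its class and is increasing. The same holds for the other two pairs, which is absurd.

Now define a tournament $<$ on the endpoints:
\begin{itemize}
\item $\ell(a)<\ell(b)$ if $(a,b)\in T$ or $a\supsetneq b$,
\item $r(a)<r(b)$ if $(a,b)\in T$ or $a\subsetneq b$,
\item $r(a)<\ell(b)$ if $(a,b)\in T$ and $a,b$ are disjoint; otherwise $\ell(b)<r(a)$.
\end{itemize}
If $<$ is transitive, it is a layout realizing $T$. By left--right symmetry, only two kinds of directed triangles need to be excluded.

Suppose $\ell(a)<\ell(b)<\ell(c)<\ell(a)$. Since $T$ has no directed triangle and containment is transitive, exactly one of these comparisons comes from containment, say $a\supsetneq b$. Then $(b,c),(c,a)\in T$, although $(b,c)$ is linked to $(a,c)$. This is a contradiction.

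Suppose $r(a)<\ell(b)<\ell(c)$, so that $a,b$ are disjoint and $(a,b)\in T$. If $b\supsetneq c$, then $a,c$ are disjoint and $(a,c)$ is linked to $(a,b)$. If $(b,c)\in T$, then $a,c$ are disjoint because $(a,b)\not\equiv(c,b)$, and $(a,c)\in T$ because $T$ has no directed triangle. In both cases $r(a)<\ell(c)$.
\end{proof}

\subsection{One bit for each clique}
For a clique $C_i$, put
\[
A_i=C_i\cap\III,\qquad B_i=\{b\in\III:\bar b\in C_i\}.
\]
A \emph{witness} for $C_i$ in a layout is a point, other than an endpoint, that lies in all members of $A_i$ and in no member of $B_i$. We discard from $B_i$ every interval that is disjoint from some member of $A_i$, which does not change the witnesses.

Call $C_i$ \emph{trivial} for $\III$ if $A_i$ or $B_i$ is empty, or if the intersection graph of $B_i$ is disconnected. In that case let $F_i=\emptyset$. Otherwise let $F_i$ consist of the overlapping pairs in $A_i\times B_i$. Put $D_i^{+1}=\cl(F_i)$ and $D_i^{-1}=\cl(F_i^{-1})$.

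\begin{lemma}\label{lem:bit}
A trivial clique has a witness in every layout. For a non-trivial clique $C_i$, a layout has a witness to the left of the interval $\bigcup B_i$ if and only if it realizes $F_i$, and to the right if and only if it realizes $F_i^{-1}$.
\end{lemma}
\begin{proof}
If $A_i=\emptyset$, any point far to the left is a witness. Otherwise, by the Helly property of intervals, $J=\bigcap A_i$ is a non-empty interval that meets every member of $B_i$. If $B_i$ is empty, take a point of $J$. If $\bigcup B_i$ is disconnected, a gap between two of its components lies in $J$.

In the remaining case, there is a witness to the left exactly when every $a\in A_i$ starts before every $b\in B_i$. We never have $a\subset b$, because $a$ meets $\bar b$. If $b\subset a$, the condition holds automatically. The other pairs form $F_i$. The argument on the right is symmetric.
\end{proof}

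\section{FPT algorithm for \hcp}\label{sec:fpt}

We prove Theorem~\ref{thm:main}(1), distinguishing two cases.

\subsection{The complement of $G_{ov}$ is connected}\label{sec:connected}

\begin{lemma}\label{lem:cut}
In polynomial time one can choose one side of each vertex so that the chosen sides have a common point in every model.
\end{lemma}
\begin{proof}
Compute a model $\phi$ and the partition of $G_{ov}$ given by Theorem~\ref{thm:gallai}. Some two vertices in different parts do not overlap. Choose such vertices $u,v$ and an open arc $J$ of $\phi$ between an endpoint of $u$ and an endpoint of $v$, so that $J$ contains as few endpoints as possible. Let $M_u,M_v$ be the parts containing $u,v$. They are modules, so no edge of $G_{ov}$ joins them.

We claim that $J$ contains no endpoint. By minimality it contains none of $u$ or $v$. Hence the sides of $u$ and $v$ that avoid $J$ are disjoint, and a vertex $w$ with an endpoint in $J$ cannot overlap both $u$ and $v$. Say $w$ does not overlap $u$. Then the pair $u,w$ (if $w\notin M_u$) or the pair $w,v$ (if $w\in M_u$) gives a better arc. This proves the claim.

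Let $U$ be the set of sides containing $J$, and let $\psi$ be any model. After mirroring $\psi$ if necessary, Observation~\ref{obs:class} lets us assume that $\phi$ and $\psi$ agree on all edges between different parts. Then, in $\psi$ as in $\phi$, the chosen endpoint of $u$ lies in all sides in $U$ of vertices outside $M_u$. The same holds for $v$ and $M_v$.

Suppose $U$ has no common point in $\psi$. By Observation~\ref{obs:acyclic}, it contains a directed cycle of $\psi$, and a shortest one is induced in $G_{ov}$. A triangle avoids $M_u$ or $M_v$, so it has a common point in $\psi$ and is not directed. A longer induced cycle lies in one edge class, so by Observation~\ref{obs:class} it is also directed in $\phi$. This is impossible, as $U$ has a common point in $\phi$.
\end{proof}

Let $\III$ consist of the opposites of the chosen sides. Every model can be cut into a layout of $\III$, and every layout closes up to a model. Common points of cliques correspond to witnesses. By Lemmas~\ref{lem:extension} and~\ref{lem:bit}, the answer is yes if and only if
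\[
D(x)=\bigcup_{i=1}^k D_i^{x_i}
\]
is acyclic for some $x\in\{\pm1\}^k$. This can be tested in time $2^kn^{O(1)}$.

\subsection{The complement of $G_{ov}$ is disconnected}\label{sec:serial}
Let $S_1,\ldots,S_t$ be its components, $t\ge2$. Vertices of different components overlap.

Fix $j$, and let $e$ be an endpoint of a vertex $w\notin S_j$ in some model. If $u,v\in S_j$ do not overlap, then their sides containing $e$ are nested, because $w$ overlaps both. Each side of $u$ is nested with exactly one side of $v$. By connectivity, the set of sides of $S_j$ containing $e$ is determined by any one of its members. So only two such sets arise, over all choices of $e$ and of the model. Call one of them $\III_j$; the other is $\bar\III_j=\{\bar a:a\in\III_j\}$.

In a given model, put $P_j=\bigcap\III_j$ and $Q_j=\bigcap\bar\III_j$. Every vertex outside $S_j$ has one endpoint in $P_j$ and one in $Q_j$. Cutting at a point of $Q_j$ turns $\III_j$ into intervals with a common point. Hence the circle splits into four arcs $L_j,P_j,R_j,Q_j$, in clockwise order, where the \emph{slots} $L_j$ and $R_j$ are spanned by the left and the right endpoints of $\III_j$, respectively. The $2t$ slots are pairwise disjoint, and each of $P_j,Q_j$ contains one slot of every other component.

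Let $\priv(j)$ be the set of indices $i$ for which $C_i$ meets both $\III_j$ and $\bar\III_j$. A common point of such a \emph{private} clique lies in a slot of $S_j$. We therefore reject unless the sets $\priv(j)$ are pairwise disjoint. For $i\in\priv(j)$, the clique $C_i$ is non-trivial for $\III_j$, and we define $D_i^{\pm1}$ with respect to $\III_j$. Put
\[
D_j(x)=\bigcup_{i\in\priv(j)}D_i^{x_i}.
\]
Let $\eps_{ij}=1$ if $C_i$ meets $\III_j$ but not $\bar\III_j$, let $\eps_{ij}=-1$ in the opposite situation, and let $\eps_{ij}=0$ otherwise. For unit vectors $s,p$ in the plane, let $[s,p]$ be the sine of the clockwise angle from $s$ to $p$.

\begin{lemma}\label{lem:vectors}
The answer is yes if and only if there are $x\in\{\pm1\}^k$ and unit vectors $p_1,\ldots,p_k,s_1,\ldots,s_t$ such that:
\begin{enumerate}
\item[(A)] every $D_j(x)$ is acyclic,
\item[(B)] $p_i=x_is_j$ whenever $i\in\priv(j)$,
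\item[(C)] $\eps_{ij}[s_j,p_i]>0$ whenever $\eps_{ij}\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a model with a common point $q_i$ of each $C_i$. For $i\in\priv(j)$, set $x_i=1$ if $q_i\in L_j$ and $x_i=-1$ if $q_i\in R_j$. The other signs are arbitrary. By Lemma~\ref{lem:bit}, the induced layout of $\III_j$ realizes $D_j(x)$, so (A) holds.

If $\eps_{ij}\neq0$ and $q_i$ lies in a slot of $S_j$, then $C_i$ is not private. Slide $q_i$ along that slot until it just enters $P_j$ (if $\eps_{ij}=1$) or $Q_j$ (if $\eps_{ij}=-1$). It passes no endpoint of another component, so it is still a common point of $C_i$. Now $q_i\in P_j$ whenever $\eps_{ij}=1$, and $q_i\in Q_j$ whenever $\eps_{ij}=-1$. Contract each slot to a point and space these $2t$ points evenly on the unit circle. Then $L_j$ and $R_j$ become antipodal points $s_j$ and $-s_j$, and the images $p_i$ of the points $q_i$ satisfy (B) and (C).

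Conversely, assume (A)--(C). The inequalities are strict, and (B) ties each $p_i$ to at most one $s_j$. After a perturbation, we may thus assume that the $2t$ points $\pm s_j$ are distinct. By Lemma~\ref{lem:extension}, each $\III_j$ has a layout realizing $D_j(x)$. Its intervals pairwise intersect, so all left endpoints precede all right endpoints. Keeping their order, place the left endpoints very close to $s_j$ and the right endpoints very close to $-s_j$. Vertices of different components then overlap, so we obtain a model.

If $i\in\priv(j)$, Lemma~\ref{lem:bit} gives a witness for $C_i$ among the left endpoints when $x_i=1$, and among the right endpoints when $x_i=-1$. By (B), it is very close to $p_i$. If $C_i$ is not private, take the point $p_i$ itself. By (C), the chosen point lies in all remaining sides of $C_i$.
\end{proof}

We now eliminate the vectors $s_j$. If $\priv(j)\ne\emptyset$, then (B) determines $s_j$. Otherwise $s_j$ exists exactly when the non-zero vectors $\eps_{ij}p_i$ lie in an open half-plane, that is, when their convex hull avoids the origin. By Carath\'eodory's theorem, it is enough to check this for triples. So (B) and (C) can be replaced by the following conditions, taken over all $j$:
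\begin{enumerate}
\item[(S1)] $x_ip_i=x_hp_h$ for $i,h\in\priv(j)$,
\item[(S2)] $\eps_{hj}x_i[p_i,p_h]>0$ for $i\in\priv(j)$ and $\eps_{hj}\ne0$,
\item[(S3)] $0\notin\operatorname{conv}\{\eps_{gj}p_g,\eps_{hj}p_h,\eps_{ij}p_i\}$ if $\priv(j)=\emptyset$ and $\eps_{gj}\eps_{hj}\eps_{ij}\ne0$.
\end{enumerate}
In (S3), the indices need not be distinct.

Write $p_i$ as $y_i\in\{\pm1\}$ times the unit vector at clockwise angle $\theta_i\in[0,\pi)$ from a fixed direction. Then:
\begin{itemize}
\item (S1) says that $x_iy_i=x_hy_h$ and $\theta_i=\theta_h$.
\item (S2) says that $\eps_{hj}x_iy_iy_h(\theta_h-\theta_i)>0$.
\item (S3) holds if the signs $\eps_{gj}y_g,\eps_{hj}y_h,\eps_{ij}y_i$ are equal. If, say, the sign of $h$ differs from the other two, it says that $\theta_h$ is smaller than both $\theta_g$ and $\theta_i$, or larger than both.
\end{itemize}
Thus only the signs and the order of the angles matter. Trying all of them already gives the bound $2^{O(k\log k)}n^{O(1)}$ of~\cite{DK24}.

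To do better, fix $x$ and $y$ and test (A). Encode the order of the angles as a chain $\emptyset=X_0\subsetneq\cdots\subsetneq X_r=\{1,\ldots,k\}$, where $X_q\setminus X_{q-1}$ holds the indices with the $q$-th smallest angle. Each condition compares one angle $\theta_h$ with others, so it depends only on the step $(X_{q-1},X_q)$ at which $h$ enters. We therefore look for a path from $\emptyset$ to $\{1,\ldots,k\}$ in the digraph of steps that violate no condition. There are at most $3^k$ steps and $4^k$ choices of $x,y$, so the total time is $12^kn^{O(1)}$. This proves Theorem~\ref{thm:main}(1).\qed

\section{\hcp\ is NP-complete}\label{sec:npc}

In \total\ we are given triples $(\alpha,\beta,\gamma)$ of distinct elements of a finite set. A \emph{solution} is a linear order that puts $\beta$ between $\alpha$ and $\gamma$ for every triple. The reverse of a solution is a solution.

Let $\Phi$ be a 3-CNF formula with three distinct variables in each clause. Take as elements all literals, two elements $f,o$, and two new elements $d,d'$ for each clause. Let $\mathbb T(\Phi)$ consist of the triple $(\xi,o,\neg\xi)$ for each variable $\xi$, and of the triples
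\[
(a,d,b),\qquad(d,d',c),\qquad(f,o,d')
\]
for each clause $a\vee b\vee c$.

\begin{observation}\label{obs:sat}
In every solution of $\mathbb T(\Phi)$ with $f<o$, the literals after $o$ form a satisfying assignment of $\Phi$. Every satisfying assignment arises in this way.
\end{observation}
\begin{proof}
If $a,b,c$ all preceded $o$, so would $d$ and $d'$, violating $(f,o,d')$. Conversely, list $f$, the false literals, $o$, and the true literals. For each clause, insert $d$ between $a$ and $b$, next to the later of them. Then insert $d'$ between $d$ and $c$, next to the later of them. One of $a,b,c$ is true, so $d'$ comes after $o$.
\end{proof}

\begin{lemma}\label{lem:reduction}
An instance of \total\ with $N$ elements and $m$ triples reduces in polynomial time to an instance of \hcp\ with $2N$ vertices and at most $2m+1$ cliques, all but one of size three.
\end{lemma}
\begin{proof}
Take vertices $u_s,v_s$ for each element $s$, and join all pairs except the pairs $u_sv_s$. The cliques are the set of all $u_s$ and, for each triple $(\alpha,\beta,\gamma)$, the sets $\{u_\alpha,u_\beta,v_\gamma\}$ and $\{v_\alpha,u_\beta,u_\gamma\}$.

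Number the elements $1,\ldots,N$ in any order. On a circle of length $3N$, represent $v_s$ by $[s,s+N]$ and $u_s$ by the complement of $(s-\frac13,s+N+\frac13)$. This is a model, and all $u_s$ contain $0$. If $\alpha<\beta<\gamma$, then $\gamma+N$ and $\alpha$ are common points of the two cliques of the triple; the reverse order is symmetric. So a solution makes all the cliques Helly.

Conversely, take any model in which the cliques are Helly, and cut it at a common point of all $u_s$. The arcs $v_s$ become pairwise intersecting intervals. None contains another, as $v_s$ meets $u_{s'}$ for $s\ne s'$. Order them by left endpoints. If $\beta$ is not the middle element of its triple, then by symmetry we may assume that $\gamma$ is. Then $v_\gamma\subseteq v_\alpha\cup v_\beta$, so $v_\gamma$ misses $u_\alpha\cap u_\beta$, a contradiction.
\end{proof}

A formula with $m$ clauses thus becomes an instance with $n,k=O(m)$. Since a model is a certificate, \hcp\ is NP-complete. Under ETH, 3-SAT cannot be solved in time $2^{o(m)}$~\cite{IPZ01}, and Theorem~\ref{thm:main}(2) follows.\qed

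\section{Polynomial kernel for \hcp}\label{sec:kernel}

The conditions (S1)--(S3) already have a description of size polynomial in $k$. It remains to compress the acyclicity conditions.

Fix one family $\III$ or $\III_j$ from Section~\ref{sec:fpt}. A \emph{label} is a pair $\lambda=(i,\pm1)$, where $C_i$ is a non-trivial clique, private for $S_j$ in the case of $\III_j$. Put $D_\lambda=D_i^{\pm1}$, and let $(X_\lambda,Y_\lambda)$ be $(A_i,B_i)$ for the sign $+1$ and $(B_i,A_i)$ for the sign $-1$. The free pairs in $X_\lambda\times Y_\lambda$ are overlapping, and $D_\lambda$ is their closure. Neither $X_\lambda$ nor $Y_\lambda$ contains a nested pair, because $C_i$ contains none.

Labels $\lambda,\mu$, possibly equal, \emph{conflict} if $D_\lambda\cup D_\mu$ contains a pair and its reverse. If they do not conflict, a \emph{$\lambda\mu$-corner} is a triple $(c,a,b)$ with
\[
(c,a)\in D_\lambda,\qquad(a,b)\in D_\mu,\qquad(c,b)\notin D_\lambda\cup D_\mu.
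\]

\begin{lemma}\label{lem:corner}
If a $\lambda\mu$-corner exists, then there is an interval $m_{\lambda\mu}$ such that $(c,m_{\lambda\mu},b)$ is a $\lambda\mu$-corner whenever $(c,a,b)$ is.
\end{lemma}
\begin{proof}
In a corner we have $(c,a)\not\equiv(b,a)$, as there is no conflict. Hence $(c,b)$ is free, and it is equivalent to neither $(c,a)$ nor $(a,b)$. So Lemma~\ref{lem:triangle} applies to each of the three pairs:
\begin{enumerate}
\item[($*$)] Replacing one of $(c,a),(a,b),(c,b)$ by an equivalent pair gives a corner with the same three classes.
\end{enumerate}
The same three non-equivalences show that if two members of a corner intersect, then all three are pairwise overlapping. This property survives a link, which changes only one member. As $(c,a)$ is equivalent to an overlapping pair, all corners have it. Consequently, a link always exchanges a member of a corner for an interval nested with it.

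Consider the graph that joins nested intervals. The \emph{core} $Z$ of $(c,a,b)$ is the component of $a$ in its subgraph induced by the intervals free with $c$. For $a'\in Z$ we have $(c,a')\equiv(c,a)$, so $(c,a',b)$ is a corner. By this and the symmetric argument, using $b$ instead of $c$ defines the same core. Hence links applied to $(c,a)$ or $(a,b)$ do not change the core.

Call a corner \emph{proper} if $c\in X_\lambda$, $b\in Y_\mu$, and its core meets both $Y_\lambda$ and $X_\mu$. By ($*$), any corner can be made proper without changing the class of $(c,b)$: move $(c,a)$ into $X_\lambda\times Y_\lambda$, and then $(a,b)$ into $X_\mu\times Y_\mu$. The core $Z$ of a proper corner satisfies
\begin{equation}\tag{$\dagger$}
(X_\lambda\setminus Z)\times Z\subseteq D_\lambda,\qquad Z\times(Y_\mu\setminus Z)\subseteq D_\mu.
\end{equation}
Indeed, let $c'\in X_\lambda\setminus Z$. Either $c'=c$ or $c'$ is free with $c$, so $c'$ is nested with no member of $Z$. Hence all pairs in $\{c'\}\times Z$ are free and equivalent, and one of them lies in $X_\lambda\times Y_\lambda$. The second inclusion is symmetric.

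Choose a proper corner $(c^*,a^*,b^*)$ whose core $Z^*$ is smallest, and set $m_{\lambda\mu}=a^*$. By ($*$) applied to $(c,b)$, it suffices to consider a proper corner $(c,a,b)$; let $Z$ be its core. If $c,b\notin Z^*$, then $(c,a^*,b)$ is a corner by ($\dagger$). If exactly one of them is in $Z^*$, then ($\dagger$) puts $(c,b)$ in $D_\lambda\cup D_\mu$, which is false.

Finally, suppose $c,b\in Z^*$. Then $(c^*,c)\in D_\lambda$, so $(c,c^*)\notin D_\lambda$ and $c^*\notin Z$. By ($\dagger$), every $a'\in Z$ is free with $c^*$. If such an $a'$ were outside $Z^*$, it would be nested with no member of $Z^*$. This would give $(c,a')\equiv(b,a')$, a conflict. Hence $Z\subseteq Z^*\setminus\{c\}$, contrary to the choice of $Z^*$.
\end{proof}

We find the intervals $m_{\lambda\mu}$ by exhaustive search, in polynomial time, and call them \emph{marked}. Let $E_\mu$ be the set of pairs in $D_\mu$ of the form $(m_{\lambda\mu},m_{\mu\nu})$. Over all families together, there are $O(k^2)$ marked intervals and the sets $E_\mu$ have total size $O(k^3)$.

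\begin{lemma}\label{lem:marked}
If no two labels in a set $\Lambda$ conflict, equal labels included, and $\bigcup_{\mu\in\Lambda}E_\mu$ is acyclic, then $\bigcup_{\mu\in\Lambda}D_\mu$ is acyclic.
\end{lemma}
\begin{proof}
Otherwise take a shortest cycle. It has length at least three. Give each of its pairs a label $\mu\in\Lambda$ such that $D_\mu$ contains the pair. By minimality, any three consecutive intervals form a corner for the two labels involved. Replacing the middle one as in Lemma~\ref{lem:corner} gives a closed walk with the same length and labels, hence again a shortest cycle. Doing this at every position gives a cycle in $\bigcup_{\mu\in\Lambda}E_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If Section~\ref{sec:serial} rejects the input outright, return a fixed no-instance. Otherwise regard the signs $x_i$ as Boolean variables, so that each label $\mu$ corresponds to a literal $\xi_\mu$.

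Let $\Phi$ say that no conflicting labels are both true. In the case of Section~\ref{sec:serial}, add variables for the signs $y_i$ and the comparisons $\theta_i\le\theta_h$, and require that the comparisons form a total preorder and that (S1)--(S3) hold. After duplicates are removed, there are $O(k^3)$ requirements, each on a bounded number of variables. With auxiliary variables, $\Phi$ becomes a 3-CNF formula with $O(k^3)$ clauses.

Extend $\mathbb T(\Phi)$ by taking the marked intervals as new elements and adding the triples
\[
(\neg\xi_\mu,\,m,\,m'),\qquad(m,\,m',\,\xi_\mu)\qquad\text{for all $\mu$ and all $(m,m')\in E_\mu$}.
\]

Suppose this instance has a solution, with $f<o$. By Observation~\ref{obs:sat}, it defines a satisfying assignment of $\Phi$. If $\xi_\mu$ is true, then $\neg\xi_\mu<\xi_\mu$, and the new triples force $m<m'$ for all $(m,m')\in E_\mu$. By Lemma~\ref{lem:marked}, the digraph $D(x)$, or each $D_j(x)$, is acyclic. So by Section~\ref{sec:fpt} the input is a yes-instance.

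Conversely, for a yes-instance Section~\ref{sec:fpt} gives a satisfying assignment of $\Phi$ for which $D(x)$, or each $D_j(x)$, is acyclic. Take a corresponding solution of $\mathbb T(\Phi)$ and insert the marked intervals immediately after $o$, in a topological order of these digraphs. A pair $(m,m')\in E_\mu$ is then increasing if $\xi_\mu$ is true and decreasing if $\xi_\mu$ is false. Hence the new triples are satisfied.

We have obtained an equivalent instance of \total\ with $O(k^3)$ elements and triples. Lemma~\ref{lem:reduction} turns it into the required kernel.
\end{proof}

\end{document}
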